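\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}

\title{On the Optimal Density of Stopping Times for Estimating the Memory of Finitarily Markovian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finitarily Markovian process the conditional law of the next letter is determined by a finite but random number $K$ of preceding letters. Morvai and Weiss showed that for every constant $\epsilon>0$ the current value of $K$ can be estimated, with finitely many errors, along stopping times of density at least $1-\epsilon$. They also gave two classes in which $\epsilon$ cannot be removed. We let $\epsilon$ be an arbitrary function of the unknown process. For every class of processes with $EK<\infty$ we determine which functions can be attained, up to a factor arbitrarily close to one. This gives a necessary and sufficient condition for density one. The factor cannot be replaced by one, and no sublinear moment of $K$ would suffice. When density one is impossible, it remains so if $a_n$ errors are allowed up to time $n$, for any prescribed $a_n=o(n)$. It is impossible for binary renewal processes, and for a line segment of finite state hidden Markov processes. The alphabet is finite or countable.
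\end{abstract}

\section{Introduction}

A stationary process is finitarily Markovian if the conditional law of its next letter can be found by reading the past back to a finite depth, which may depend on what is read. Morvai and Weiss \cite{MW07} studied how often an observer who sees $X_0,X_1,\dots$, and does not know the law, can announce this depth while making only finitely many mistakes. They proved that this can be done a fraction $1-\epsilon$ of the time for any fixed $\epsilon>0$, but in general not for $\epsilon=0$. This leaves open how much of the loss is forced in a given family of models, and on which of its members. We answer this question for all families of processes with finite expected memory length.

We start with notation. The alphabet $\X$ is finite or countably infinite and contains two letters called $0$ and $1$. A \emph{process} is a stationary ergodic sequence $\{X_n\}_{n=-\infty}^\infty$ with values in $\X$, and it is identified with its law $P$. We write $X_m^n=(X_m,\dots,X_n)$. Words are finite and may be empty. A word $w$ has length $|w|$ and probability $P(w)$, and $P(v|u)=P(uv)/P(u)$. For $A\subset\X^m$ we put $uA=\{uv:v\in A\}$ and $P(A)=\sum_{v\in A}P(v)$. Convergence of laws means convergence of the probability of every word.

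\begin{definition}
A word $w$ with $P(w)>0$ is a \emph{memory word} of $P$ if
\begin{equation}\label{mem}
P(zwy)P(w)=P(zw)P(wy)\quad\text{for all words $z$ and letters $y$.}
\end{equation}
A word of positive probability which is not a memory word is \emph{bad}, and $B(P)$ is the set of bad words. A \emph{context} is a memory word all of whose proper suffixes are bad.
\end{definition}

Condition (\ref{mem}) is equivalent to the one in \cite{MW07}. It implies that every suffix of a bad word is bad.

\begin{definition}
The \emph{memory length} $K_n$ is the length of the shortest memory word which is a suffix of $X_{-\infty}^n$, and it is infinite if there is none. The process is \emph{finitarily Markovian} if $K=K_0$ is almost surely finite. A \emph{class} is any set of finitarily Markovian processes on $\X$.
\end{definition}

In such a process exactly one context ends at each time, so the probabilities of the contexts add up to one.

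\begin{definition}
A \emph{scheme} is a sequence of functions $\rho_n=\rho_n(X_0^n)$ with values in $\{0,1,2,\dots\}\cup\{*\}$, where $*$ means that no estimate is given. Its stopping times are the elements of $\N=\{n:\rho_n\ne*\}$, and its \emph{density} is $\liminf_n|\N\cap[0,n)|/n$. It is \emph{consistent} for $P$ if, almost surely, $\rho_n=K_n$ for all but finitely many $n\in\N$. A function $\epsilon:\C\to[0,\infty)$ on a class $\C$ is \emph{attainable} if a single scheme is consistent, with density at least $1-\epsilon(P)$ almost surely, for every $P\in\C$.
\end{definition}

In these terms Theorem 4 of \cite{MW07} says that every positive constant is attainable on the class of all finitarily Markovian processes. Theorem 6 there says that $0$ is not attainable for Markov chains of order at most two on an infinite alphabet. Theorem 7 says that a scheme which is consistent with density one for all binary Markov chains errs infinitely often, with positive probability, for some binary finitarily Markovian process. The same authors later gave a second proof of their Theorem 6 in \cite{MW08}, and a test for an arbitrary set of memory words in \cite{MW13}. In \cite{MW21} they reached density one for a different target, the conditional probabilities, when the alphabet is finite and $K$ has exponential tails. Csisz\'ar and Talata \cite{CT} estimate each fixed truncation of the tree of contexts. We know of no earlier characterization of the classes in which the memory length can be estimated with density one.

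Our main result, in \S2, identifies the obstruction. A context of $P$ is called fragile if there are processes which imitate $P$ over arbitrarily long stretches, for a fixed positive fraction of the time, and for which that word is bad. Once the class has been cut into countably many suitable pieces, the observer has to give up the probability of the fragile contexts and nothing more. The lower bound holds for all classes, up to a factor arbitrarily close to one. The matching scheme exists whenever $EK<\infty$ for each member of the class. No common bound on $EK$ and no mixing rate are needed. For density one the factor disappears and the criterion is exact.

In \S3 we show that allowing a prescribed sublinear number of errors makes no new function attainable. The next three sections apply the criterion. In \S4 we treat countable unions of compact classes, and show that for every prior there is a scheme of density one for almost every process. In \S5 we treat classes given by a family of context trees. This strengthens both negative theorems of \cite{MW07}: the binary counterexample can be taken to be a renewal process, the failure is almost sure, and the number of errors exceeds any prescribed $o(n)$ bound. In \S6 density one fails for a known one-parameter family of hidden Markov processes. Finally, \S7 shows that neither the moment condition nor the factor can be dropped from the main theorem.

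Several ideas come from elsewhere. Describing statistical problems by countable unions of closed sets, and proving impossibility by Baire category, goes back to Dembo and Peres \cite{DP}. Nobel \cite{No} treated testing for ergodic processes in this way. Ryabko \cite{Ry} brought in the ergodic components of limit laws, and our notion of domination is a variant of this. The lists of words in \S2 resemble the exhaustive generation of Charikar and Pabbaraju \cite{CP}. The combinatorial condition in \S5 is Angluin's \cite{An} condition for learning a language in the sense of Gold \cite{Go}.

\section{Forward Estimation of the Memory Length with a Prescribed Density}

We first define the quantity that measures the unavoidable loss.

\begin{definition}
Let $0<\delta\le1$. A sequence of laws $Q_k$ \emph{$\delta$-dominates} $P$ if
\[
\liminf_{k\to\infty}Q_k(v)\ge\delta P(v)\quad\text{for every word }v.
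\]
For a class $F$, a context $w$ of $P$ is \emph{$(F,\delta)$-fragile} if $P$ is $\delta$-dominated by a sequence $Q_k\in F$ with $w\in B(Q_k)$ for all $k$. Let $\Phi_{F,\delta}(P)$ be the sum of $P(w)$ over these contexts. A function $\epsilon:\C\to[0,\infty)$ is \emph{admissible} if, for every $\delta$, the class $\C$ is a countable union of subclasses $F$, each of which satisfies
\[
\Phi_{F,\delta}(P)\le\epsilon(P)\quad\text{for all }P\in\C.
\]
\end{definition}

The positive half of the theorem will be proved under a hypothesis weaker than $EK<\infty$. For a measure $\mu$ on one-sided sequences, let $\mu(v)$ be the mass of the sequences beginning with $v$, and let $\mu(A)=\sum_{v\in A}\mu(v)$ for $A\subset\X^m$.

\begin{definition}
A process $P$ is \emph{minorized} if there are a word $u$ with $P(u)>0$ and a nonzero measure $\mu$ such that
\begin{equation}\label{minor}
P(zuv)\ge P(zu)\mu(v)\quad\text{for all words }z,v.
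\end{equation}
A class is \emph{regular} if those of its members which are not minorized lie in a countable union of compact sets of processes.
\end{definition}

For example, a binary renewal process is minorized with $u=1$. By Lemma~\ref{mean} below, every process with $EK<\infty$ is minorized, and in particular every Markov chain of finite order.

\begin{theorem}\label{main}
Let $\C$ be a class and let $\epsilon:\C\to[0,\infty)$.
\begin{itemize}
\item[(a)] Suppose that $EK<\infty$ for every $P\in\C$, or more generally that $\C$ is regular. If $\epsilon$ is admissible, then it is attainable.
\item[(b)] For arbitrary $\C$, if $\epsilon$ is attainable, then $c\epsilon$ is admissible for every $c>1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{one}
Let $\C$ be regular, $\D\subset\C$ and $0<\epsilon_0\le1$. The following are equivalent.
\begin{itemize}
\item[(i)] Some scheme is consistent with density at least $1-\epsilon_0$ for every $P\in\C$, and has density one for every $P\in\D$.
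\item[(ii)] For every $\delta$, the class $\C$ is a countable union of subclasses $F$ such that no member of $\D$ has an $(F,\delta)$-fragile context.
\end{itemize}
\end{corollary}

The proof uses five lemmas, and we begin with the statistics involved. For $n\ge2$ put $h=\lfloor n/2\rfloor$ and $r_n=h^{-1/4}$. For $A\subset\X^\ell$ with $\ell\le h$ let
\[
\hat p_n(A)=\frac1h\,\#\{0\le t<h:X_t^{t+\ell-1}\in A\}.
\]
This is a function of $X_0^n$. Sets defined from these frequencies are taken to be empty for the initial values of $n$ at which the definition does not apply.

Call $A\subset\X^m$, $m\ge1$, \emph{simple} if it lies in the algebra generated by the sets $\{x_1^m:x_i=a\}$. There are countably many pairs $(u,A)$ of a word and a simple set. Fix finite sets $\Pi_n$ which increase to the set of all such pairs, so slowly that $|\Pi_n|\le h$ and $|u|+m\le h^{1/8}$ for every pair in $\Pi_n$. Put
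\[
b_P(u,A)=\inf\{P(zuA)/P(zu):P(zu)>0\},
\]
with $b_P(u,A)=0$ when $P(u)=0$.

\begin{lemma}\label{conc}
For every process $P$, almost surely for all large $n$,
\[
\hat p_n(uA)\ge b_P(u,A)\,\hat p_n(u)-r_n\quad\text{for all }(u,A)\in\Pi_n.
\]
\end{lemma}

\begin{proof}
Fix $(u,A)\in\Pi_n$ with $A\subset\X^m$. Let $\mathcal F_t=\sigma(X_0^{t+|u|-1})$ and
\[
\xi_t=1\{X_t^{t+|u|+m-1}\in uA\}-b_P(u,A)\,1\{X_t^{t+|u|-1}=u\}.
\]
Then $|\xi_t|\le1$, $E(\xi_t|\mathcal F_t)\ge0$, and $\xi_t$ is $\mathcal F_{t+m}$-measurable. Along each residue class modulo $m$ the $\xi_t$ are therefore increments of a submartingale. By Azuma's inequality \cite{Az}, a sum of at most $h$ such increments is below $-a<0$ with probability at most $e^{-a^2/(2h)}$. If the asserted inequality fails, then for some residue class the sum over $t<h$ is below $-hr_n/m$. This has probability at most
\[
m\exp\bigl(-h^{1/2}/(2m^2)\bigr)\le h\exp(-h^{1/4}/2).
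\]
The bound remains summable in $n$ after multiplication by $|\Pi_n|$, so the Borel--Cantelli lemma applies.
\end{proof}

Next we need a test which never rejects a memory word after some time, simultaneously for all words. Tests of this kind are due to Morvai and Weiss \cite{MW07,MW13}, and here is a short version. Let $R_n$ be the set of words $w$ for which there are a word $z$ and a letter $y$ such that the four pairs $(u,A)$ with $u\in\{w,zw\}$ and $A\in\{\{y\},\X\setminus\{y\}\}$ lie in $\Pi_n$, and
\begin{equation}\label{stat}
|\hat p_n(zwy)\hat p_n(w)-\hat p_n(zw)\hat p_n(wy)|>2r_n.
\end{equation}

\begin{lemma}\label{test}
Almost surely, $R_n\subset B(P)$ for all large $n$, and each bad word belongs to $R_n$ for all large $n$.
\end{lemma}

\begin{proof}
Almost surely no word of probability zero occurs, and then no such word is in $R_n$. Let $n$ be so large that the conclusion of Lemma~\ref{conc} holds. Let $w$ be a memory word, let the four pairs lie in $\Pi_n$, and put $q=P(y|w)$. If $u\in\{w,zw\}$ has positive probability, then $b_P(u,\{y\})=q$ and $b_P(u,\X\setminus\{y\})=1-q$. Hence $|\hat p_n(uy)-q\hat p_n(u)|\le r_n$, and this also holds if $P(u)=0$. So the left side of (\ref{stat}) is at most $2r_n$.

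If $w$ is bad, choose $z,y$ violating (\ref{mem}). By the ergodic theorem the left side of (\ref{stat}) has a positive limit.
\end{proof}

A \emph{list} is an increasing sequence of sets of words $L_n$, where $L_n$ is a function of $X_0^n$. We put $L=\bigcup_nL_n$. Under $P$, the list is \emph{clean} if $L\cap B(P)=\emptyset$, and its \emph{deficit} is the total probability of the contexts outside $L$.

\begin{lemma}\label{select}
Suppose that a countable family of lists has the following properties under every $P\in\C$: almost surely each list has deficit at most $\epsilon(P)$, and with positive probability some list is clean. Then $\epsilon$ is attainable.
\end{lemma}

\begin{proof}
For every $t$, add to the family the lists obtained by applying the given ones to $X_t,X_{t+1},\dots$. By stationarity the bound on the deficits persists. By ergodicity, some list is now clean almost surely. Enumerate the lists as $L^1,L^2,\dots$, and let $J$ be the first clean index.

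At time $n$, let $J_n$ be the least $j$ with $L^j_n\cap R_n=\emptyset$. Let $\rho_n$ be the length of the shortest suffix of $X_0^n$ which belongs to $L_n^{J_n}$ and has all its proper suffixes in $R_n$. If there is no such index or no such suffix, put $\rho_n=*$.

Each list with index below $J$ contains a bad word. So by Lemma~\ref{test}, for all large $n$ we have $J_n=J$ and $R_n\subset B(P)$. From then on the chosen suffix is not bad while its proper suffixes are, and hence $\rho_n=K_n$ for $n\in\N$. Again by Lemma~\ref{test}, for each context $w\in L^J$ an estimate is given at all large times at which $w$ ends. Apply the ergodic theorem to finite sets of such contexts. It shows that the density is at least one minus the deficit of $L^J$.
\end{proof}

\begin{lemma}\label{mean}
If $EK<\infty$, then $P$ is minorized.
\end{lemma}

\begin{proof}
Since $\sum_nP(K_n>n+1)<\infty$, almost surely $X_0^n$ is a memory word for all large $n$. For a word $u$ let $H_u$ be the set of sequences $y_1^\infty$ such that $uy_1^m$ is a memory word for every $m\ge0$. Then for some $u$ with $P(u)>0$ the measure
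\[
\mu(\cdot)=P\bigl(X_{|u|}^\infty\in\cdot\cap H_u\,\big|\,X_0^{|u|-1}=u\bigr)
\]
is nonzero. If $\mu(v)>0$, then $uv'$ is a memory word for every prefix $v'$ of $v$. Applying (\ref{mem}) one letter at a time gives $P(zuv)=P(zu)P(v|u)\ge P(zu)\mu(v)$.
\end{proof}

The last lemma takes the place of a rate in the ergodic theorem. It provides confidence sets which need not shrink to the true law, but whose members must dominate it.

\begin{lemma}\label{conf}
A regular class is covered by countably many sets $G$ of processes, each equipped with a number $\delta_G\in(0,1]$ and with subsets $G_n\subset G$ depending on $X_0^n$, such that:
\begin{itemize}
\item[(i)] under every $P\in G$, almost surely $P\in G_n$ for all large $n$;
\item[(ii)] under every process $P$, almost surely, every sequence $Q_k\in G_{n_k}$ with $n_k\to\infty$ $\delta_G$-dominates $P$.
\end{itemize}
\end{lemma}

\begin{proof}
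For a word $u$ and a rational $\kappa\in(0,1)$, let $G$ consist of the processes $Q$ with $Q(u)\ge\kappa$ which satisfy (\ref{minor}) for a measure $\mu_Q$ of mass at least $\kappa$. Fix one such measure for each $Q$. These sets cover the minorized processes. Put $\delta_G=\kappa^2$. If $\hat p_n(u)=0$ let $G_n=\emptyset$. Otherwise let $G_n$ consist of the $Q\in G$ with
\[
\hat p_n(uA)\ge\mu_Q(A)\,\hat p_n(u)-r_n\quad\text{whenever }(u,A)\in\Pi_n.
\]
Since $\mu_Q(A)\le b_Q(u,A)$, property (i) follows from Lemma~\ref{conc}.

For (ii) we may assume that $P(u)>0$, as otherwise all $G_n$ are almost surely empty. Take a realization on which the frequencies of all simple sets converge to their probabilities, and let $Q_k\in G_{n_k}$. For every simple $A$,
\begin{equation}\label{ac}
\limsup_k\mu_{Q_k}(A)\le P(uA)/P(u)\le P(A)/P(u).
\end{equation}
Fix a nonempty word $v$ with $P(v)>0$, and let $0<\eta<\min(\kappa,P(v))$. Let $A$ be the set of words of length $M+|v|-1$ in which $v$ occurs fewer than $M(P(v)-\eta)$ times. This set is simple, and by the ergodic theorem we can fix $M$ with $P(A)\le\eta P(u)$. By stationarity, $MQ(v)$ is the expected number of occurrences of $v$ in any block of that length. Using the block which follows $X_0^{|u|-1}$, we get for $Q\in G$
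\[
Q(v)\ge(P(v)-\eta)\,Q(uA^c)\ge(P(v)-\eta)\,\kappa\,(\kappa-\mu_Q(A)).
\]
By (\ref{ac}), $\liminf_kQ_k(v)\ge(P(v)-\eta)\kappa(\kappa-\eta)$. Letting $\eta\to0$ proves (ii).

It remains to treat a compact set $G$ of processes, for which we take $\delta_G=1$. For a fixed word $v$, the functions $Q\mapsto E_Q|\hat p_{2^i}(v)-Q(v)|$ are continuous, by Scheff\'e's lemma. They decrease in $i$ by stationarity and the triangle inequality, and they tend to zero by ergodicity. By Dini's theorem the convergence is uniform on $G$. Enumerate the words as $v_1,v_2,\dots$. We can then choose $m_1<m_2<\cdots$ with
\[
Q\Bigl(\max_{i\le j}|\hat p_{m_j}(v_i)-Q(v_i)|>1/j\Bigr)\le2^{-j}\quad\text{for all }Q\in G.
\]
For $m_j\le n<m_{j+1}$ let $G_n$ consist of the $Q\in G$ for which this maximum is at most $1/j$. The Borel--Cantelli lemma gives (i), and the ergodic theorem gives (ii).
\end{proof}

Two simple facts will be used repeatedly. First, an open set $O$ of one-sided sequences is a countable disjoint union of cylinders. So if $Q_k$ $\delta$-dominates $P$, Fatou's lemma gives
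\begin{equation}\label{fatou}
\liminf_kQ_k(O)\ge\delta P(O).
\end{equation}
This does not require ergodicity.

Second, say that a scheme \emph{names} $w$ at time $n$ if $w$ is a suffix of $X_0^n$ and $\rho_n=|w|$. If a context is a suffix of $X_0^n$ and is not named, then $\rho_n\ne K_n$. So by the ergodic theorem the following holds almost surely: whenever $S$ is a set of contexts each of which is named at a set of times of density zero,
\begin{equation}\label{loss}
\limsup_{n\to\infty}\frac{\#\{m<n:\rho_m=K_m\}}n\le1-\sum_{w\in S}P(w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) By Lemma~\ref{mean} it is enough to consider a regular class. For each set $G$ of Lemma~\ref{conf}, take a countable cover of $\C$ by subclasses $F$ with $\Phi_{F,\delta_G}\le\epsilon$. For each of the countably many triples $(G,F,N)$, where $N$ is a positive integer, define a list by
\[
L_n=\bigcup_{m=N}^n\{w:\ w\notin B(Q)\text{ for all }Q\in F\cap G_m\}.
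\]
Let $P\in\C$ be the true law. If a context $w$ is never listed, then for every $m\ge N$ there is a $Q_m\in F\cap G_m$ for which $w$ is bad. By Lemma~\ref{conf}(ii), $w$ is $(F,\delta_G)$-fragile. Thus almost surely every list has deficit at most $\epsilon(P)$.

Now choose $G$ containing $P$, and then $F$ containing $P$. By Lemma~\ref{conf}(i), almost surely there is an $N$ with $P\in F\cap G_m$ for all $m\ge N$. The corresponding list is clean, and Lemma~\ref{select} applies.

(b) Take a scheme which attains $\epsilon$. Fix $\delta$ and $c$, and put $\eta=1-1/c$. Let $F_N$ be the set of $Q\in\C$ with
\[
Q\bigl(\text{a word of $B(Q)$ is named at some time }n\ge N\bigr)\le\eta\delta.
\]
Naming a bad word is an error, so consistency gives $\C=\bigcup_NF_N$. Fix $N$ and $P\in\C$, and let $O_w$ be the open event that $w$ is named at some time $n\ge N$. If $w$ is an $(F_N,\delta)$-fragile context of $P$, then (\ref{fatou}) gives $\delta P(O_w)\le\eta\delta$, so $P(O_w^c)\ge1/c$. On the other hand (\ref{loss}) gives
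\[
\sum_{w\text{ a context}}P(w)\,1_{O_w^c}\le\epsilon(P)\quad\text{almost surely.}
\]
Taking expectations we obtain $\Phi_{F_N,\delta}(P)\le c\,\epsilon(P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{one}]
Let $\epsilon$ be $0$ on $\D$ and $1$ elsewhere. Since $\Phi_{F,\delta}\le1$, for each $c\ge1$ the admissibility of $c\epsilon$ is the same as (ii). So (i) implies (ii) by Theorem~\ref{main}(b). Conversely, (ii) gives a scheme which attains $\epsilon$. Whenever it gives no estimate, use the scheme of \cite[Theorem 4]{MW07} with parameter $\epsilon_0$.
\end{proof}

\section{Forward Estimation with Infinitely Many Errors}

One can estimate at all times and be wrong only on a set of density zero \cite[Remark 1]{MW07}. It is natural to hope for something in between, such as density one with a slowly growing number of errors. The next theorem rules this out in every class. For a given scheme let
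\[
e_n=\#\{m\le n:\ m\in\N,\ \rho_m<K_m\}.
\]

\begin{theorem}\label{errors}
Let $a_n>0$ and $a_n/n\to0$, and let $\C$ be any class. Suppose that a scheme has the following properties under every $P\in\C$:
\begin{itemize}
\item[(i)] almost surely, $\{n:\rho_n=K_n\}$ has upper density at least $1-\epsilon(P)$;
\item[(ii)] with positive probability, $\sup_ne_n/a_n<\infty$.
\end{itemize}
Then $\epsilon$ is attainable.
\end{theorem}

\begin{proof}
For each positive integer $M$ form a list, by entering $w$ at time $n$ if it has been named more than $Ma_n$ times up to then. A context which is never entered is named at a set of times of density zero. By (i) and (\ref{loss}), each list has deficit at most $\epsilon(P)$. Every naming of a bad word is counted in $e_n$, so the list is clean if $\sup_ne_n/a_n\le M$. Now apply Lemma~\ref{select}.
\end{proof}

\section{Memory Estimation for Compact Classes}

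For compact classes, domination reduces to convergence. The criterion then asks that the memory words be locally stable on each of countably many pieces.

\begin{theorem}\label{compact}
Let $\C$ be a countable union of compact classes. Then $\epsilon=0$ is attainable if and only if $\C$ is a countable union of compact classes $F$ such that, for every word $w$, the set
\[
\{P\in F:\ w\text{ is a memory word of }P\}
\]
is open in $F$.
\end{theorem}

\begin{corollary}\label{prior}
For every Borel probability measure on the finitarily Markovian processes, there is a scheme which is consistent with density one for almost every process.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{compact}]
Let $F$ be a compact class with the stated property, and suppose that $Q_k\in F$ $\delta$-dominates $P\in\C$. A subsequence converges to some $Q\in F$, and $Q\ge\delta P$. Distinct ergodic laws are mutually singular, so $Q=P$. By openness, each context of $P$ is eventually a memory word along this subsequence. Hence no context is fragile, and Theorem~\ref{main}(a) applies.

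Conversely, Theorem~\ref{main}(b) gives a countable cover by classes $F$ with $\Phi_{F,1}=0$ on $\C$. After refining it, we may assume that each closure $\overline F$ is a compact subset of $\C$. Suppose that $P_k\to P$ in $\overline F$, and that $w$ is a memory word of $P$ but of no $P_k$. For large $k$ we have $P_k(w)>0$, so $w$ is bad for $P_k$. So is the suffix $w'$ of $w$ which is a context of $P$. By (\ref{mem}), being bad is an open condition on the law. We can therefore find $Q_k\in F$ with $Q_k\to P$ and $w'\in B(Q_k)$, contradicting $\Phi_{F,1}(P)=0$. Thus the sets $\overline F$ form the required cover.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{prior}]
The finitarily Markovian processes form a Borel subset of the Polish space of stationary laws. The map sending $P$ to the indicator function of its set of memory words is Borel, for the product topology. By Lusin's theorem it is continuous on each of countably many compact classes whose union has measure one. Apply Theorem~\ref{compact} to this union.
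\end{proof}

\section{Memory Estimation for Families of Context Trees}

A \emph{tree} is a set of words closed under taking suffixes. Thus $B(P)$ is a tree; its elements are the inner nodes of the usual context tree. Call a tree $T$ \emph{thin} if there are a strictly positive distribution $\pi$ on $\X$ and a $\beta>1$ with
\begin{equation}\label{thin}
\sum_{w\in T}\beta^{|w|}\pi(w)<\infty,
\end{equation}
where $\pi(w)$ is the product of the probabilities of the letters of $w$. Trees of bounded depth are thin. On a finite alphabet, so are all trees with $O(\alpha^k)$ words of length $k$ for some $\alpha<|\X|$. For a family $\T$ of trees, let $\C(\T)$ be the class of all processes with $EK<\infty$ and $B(P)\in\T$.

\begin{theorem}\label{trees}
For a countable family $\T$ of thin trees the following are equivalent.
\begin{itemize}
\item[(i)] Some scheme satisfies $\rho_n=K_n$ for all large $n$, almost surely, for every $P\in\C(\T)$.
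\item[(ii)] The function $\epsilon=0$ is attainable on $\C(\T)$.
\item[(iii)] Every $T\in\T$ has a finite subset $D$ such that no $T'\in\T$ satisfies $D\subset T'\subsetneq T$.
\end{itemize}
If (iii) fails at $T$, then no scheme which is consistent on $\C(\T)$ has density one for all $P\in\C(\T)$ with $B(P)\subsetneq T$.
\end{theorem}

\begin{corollary}\label{renewal}
Let $a_n>0$ and $a_n/n\to0$. Suppose that a scheme is right on a set of times of upper density one, almost surely, for every binary Markov chain of finite order. Then there is a binary renewal process for which
\[
\limsup_{n\to\infty}e_n/a_n=\infty\quad\text{almost surely.}
\]
On an infinite alphabet the same holds with both classes replaced by the Markov chains of order at most two.
\end{corollary}

We need a way to find fragile contexts, and a supply of processes with prescribed trees.

\begin{lemma}\label{baire}
Let $\D\subset\C$ and let $T$ be a tree. Let $P_\theta$ be processes giving every word positive probability and depending continuously on $\theta$ in a compact metric space. Suppose that $P_\theta\in\C$ and $B(P_\theta)=T$ for all $\theta$ in a comeagre set $\Theta_0$. Suppose also that $P_\theta\in\D$ and $B(P_\theta)\subsetneq T$ for a dense set of $\theta$. Then no scheme which is consistent on $\C$ has density one on $\D$.
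\end{lemma}

\begin{proof}
By Baire's theorem, every countable cover of $\C$ has a member $F$ for which $\{\theta\in\Theta_0:P_\theta\in F\}$ is dense in some ball. Choose $\theta$ in this ball with $P_\theta\in\D$ and $B(P_\theta)\subsetneq T$. A shortest word of $T\setminus B(P_\theta)$ is a context of $P_\theta$, and it is $(F,1)$-fragile. The claim follows from Theorem~\ref{main}(b), applied to the indicator function of $\C\setminus\D$.
\end{proof}

\begin{lemma}\label{family}
Let $T$ satisfy (\ref{thin}). There are processes $P_\theta$, depending continuously on $\theta\in[0,1]^T$, which give every word positive probability and have the following property. If $T'=\{w:\theta_w>0\}$ is a tree, then $B(P_\theta)=T'$ and $EK<\infty$.
\end{lemma}

\begin{proof}
We use a random look-back depth, as in Kalikow \cite{Ka}. Choose $\gamma\in(0,1)$ with $1+\gamma/\pi(1)\le\beta$, and numbers $\lambda_w>0$ with $\sum_{w\in T}(|w|+1)\lambda_w\le\gamma$. Take independent variables $V_n,W_n,Z_n$, $n\in\mathbb Z$. Here $V_n$ equals $w\in T$ with probability $\lambda_w$ and is blank otherwise, $W_n$ is uniform on $[0,1]$, and $Z_n$ has law $\pi$. Put $X_n=1$ if $V_n=w$, $W_n<\theta_w$ and $X_{n-|w|-1}^{n-1}=1w$. In all other cases put $X_n=Z_n$.

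Say that $n$ consults the preceding $|w|+1$ times when $V_n=w$. The expected number of chains of $j$ consultations starting at $n$ is at most $\gamma^j$. So almost surely there are finitely many chains, and $X_n$ is well defined. The result is a factor of an i.i.d.\ sequence, hence stationary and ergodic. For fixed $\theta$, almost surely $X_n$ is determined by finitely many strict comparisons with coordinates of $\theta$. This gives continuity in $\theta$.

Given the past, the probability of the letter $x$ is
\begin{equation}\label{kernel}
(1-s)\pi(x)+s\,1\{x=1\},\qquad s=\sum_{w:\ \text{the past ends with }1w}\lambda_w\theta_w .
\end{equation}
It lies between $(1-\gamma)\pi(x)$ and $\beta\pi(x)$, so $0<P_\theta(w)\le\beta^{|w|}\pi(w)$.

Suppose that $T'$ is a tree. If the past ends with $v\notin T'$, then every $w\in T'$ which contributes to $s$ is shorter than $v$. So $v$ determines $s$ and is a memory word. If $v\in T'$, the values of $s$ at the pasts $\cdots000v$ and $\cdots001v$ differ by $\lambda_v\theta_v>0$. The series for $s$ converges uniformly, so $P_\theta(1|0^Mv)\ne P_\theta(1|0^M1v)$ for large $M$, and $v$ is bad. Finally $EK=\sum_{w\in T'}P_\theta(w)$, which is finite by (\ref{thin}).
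\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
Clearly (i) implies (ii). Suppose that (iii) fails at $T$, and take the processes of Lemma~\ref{family}. The set $(0,1]^T$ is comeagre. Every finite subset of $T$ lies in some $T'\in\T$ with $T'\subsetneq T$, so the parameters whose support is such a $T'$ are dense. Lemma~\ref{baire} gives the last assertion of the theorem, and so (ii) implies (iii).

Assume (iii). We apply Angluin's rule \cite{An} to the sets $R_n$. Enumerate $\T$ as $T_1,T_2,\dots$, with finite sets $D_j$ as in (iii). At time $n$ choose the least $j$ with $D_j\subset R_n\subset T_j$, and let $\rho_n$ be the length of the shortest suffix of $X_0^n$ outside $T_j$. Put $\rho_n=*$ if either does not exist. By Lemma~\ref{test} the index of $B(P)$ qualifies for all large $n$. An index $j$ which qualifies infinitely often has $D_j\subset B(P)\subset T_j$, and hence $T_j=B(P)$. So the chosen tree is eventually $B(P)$. Since $EK<\infty$, almost surely $K_n\le n+1$ for all large $n$, and (i) follows.
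\end{proof}

\begin{proof}[Proof of Corollary~\ref{renewal}]
Let $\T$ consist of the trees $T_m=\{0^k:0\le k<m\}$, $1\le m\le\infty$. Condition (iii) fails at $T_\infty$. No word $10^k$ is bad for a member of $\C(\T)$, so all members are renewal processes. Those with $m<\infty$ are Markov chains. By Theorem~\ref{trees}, the function which is $0$ on these chains and $1$ on the other members is not attainable. The given scheme satisfies (i) of Theorem~\ref{errors} for this function, so (ii) fails for some member.

On the alphabet $\{0,1,2,\dots\}$ use instead the trees which consist of the empty word and the letters smaller than $m$, for $1\le m\le\infty$.
\end{proof}

\begin{remark}
The binary chains in this proof are exceptional. On a finite alphabet, one scheme can be consistent with density at least $1-\epsilon$ for \emph{all} finitarily Markovian processes, and also estimate at all large times for Lebesgue-almost every Markov chain of every order. Put $\rho_n=k$ whenever $R_n=\{w:|w|<k\}$, and use \cite[Theorem 4]{MW07} at the other times. Suppose the first case occurs infinitely often. Since $P$ has a memory word, Lemma~\ref{test} shows that some fixed $k$ recurs. The same lemma then gives $B(P)=\{w:|w|<k\}$. Whenever $B(P)$ has this form, $R_n=B(P)$ and $\rho_n=k=K_n$ for all large $n$. Almost every transition matrix of order $k$ gives this tree.
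\end{remark}

\section{Limitations for Hidden Markov Processes}

The counterexamples above, like those in \cite{MW07}, have infinitely many free parameters. One parameter is enough.

\begin{theorem}\label{hmm}
There are processes $P_p$, $1/3\le p\le2/3$, on four letters with the following properties. Each is the same function of a stationary Markov chain with $32$ states, whose transition matrix is an affine function of $p$. Each satisfies $P_p(K>j)\le2^{1-j}$. No scheme is consistent with density one for all of them.
\end{theorem}

\begin{proof}
Let $Y_n$ be fair bits and let $\xi_n$ be bits with mean $p$, all independent. Define $S_n$ modulo $4$ by
\[
S_{n+1}=\begin{cases}2Y_{n-1}+\xi_{n+1}&\text{if }Y_n=1,\\ S_n+\xi_{n+1}&\text{if }Y_n=0.\end{cases}
\]
Given these variables, let $Z_{n+1}=\pm1$ be independent with means $Y_n\operatorname{Im}(i^{S_n})$, where $i^2=-1$. Then $(Y_{n-1},Y_n,S_n,Z_n)$ is a Markov chain as in the statement. Let $P_p$ be the law of $X_n=(Y_n,Z_n)$. If all choices are made with independent uniform variables, each $X_n$ almost surely depends on finitely many of them. As in Lemma~\ref{family}, $P_p$ is ergodic and continuous in $p$.

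Given $X_{-\infty}^n$, the bit $Y_{n+1}$ is fair and independent of $Z_{n+1}$. If $Y_n=0$, then $Z_{n+1}$ is fair too. Suppose that $Y_n=1$ and that the preceding one is at time $n-k$. Then $S_n=2Y_{n-k-1}+\xi_{n-k+1}+\dots+\xi_n$, and these $k$ variables $\xi_j$ are independent of $X_{-\infty}^n$. Hence
\[
E(Z_{n+1}|X_{-\infty}^n)=(-1)^{Y_{n-k-1}}\operatorname{Im}(\zeta^k),\qquad\zeta=1-p+ip.
\]
In this case $K_n\le k+2$, which gives the tail bound. Since $|\zeta|<1$, all words have positive probability.

Let $T$ be the tree of words whose $Y$-part is a suffix of $10^{k-1}1$ for some $k\ge1$. The formula shows that words outside $T$ are memory words. It also shows that a word with $Y$-part $10^{k-1}1$ is bad exactly when $\operatorname{Im}(\zeta^k)\ne0$. So $B(P_p)=T$ if $\arg\zeta$ is an irrational multiple of $\pi$, and $B(P_p)\subsetneq T$ otherwise. As $\arg\zeta$ is continuous and strictly increasing in $p$, the second case occurs on a countable dense set. Lemma~\ref{baire} completes the proof.
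\end{proof}

By Corollary~\ref{prior}, density one becomes possible once a Lebesgue null set of parameters is discarded. Cover \cite{Co} found the same phenomenon in deciding whether the mean of a coin is rational.

\section{Limitations of the Criterion}

It would be simplest if attainable and admissible meant the same thing for every class. We show that this fails in both directions. The first theorem says that no sublinear moment can replace $EK$ in Theorem~\ref{main}(a). The second says that $c=1$ is not allowed in Theorem~\ref{main}(b).

\begin{theorem}\label{moment}
Let $\varphi\ge0$ satisfy $\varphi(k)/k\to0$. On a countably infinite alphabet there is a class with $\sup_PE_P\varphi(K)<\infty$ on which $\epsilon=0$ is admissible but not attainable.
\end{theorem}

\begin{theorem}\label{factor}
On a countably infinite alphabet there are a class of Markov chains of order at most two and a function on it which is attainable but not admissible.
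\end{theorem}

The first proof uses many slowly changing bits. Yao \cite{Ya} uses a related device for a problem in hypothesis testing.

\begin{proof}[Proof of Theorem~\ref{moment}]
Replacing $\varphi(k)$ by $\max_{j\le k}\varphi(j)$, we may assume that $\varphi$ is nondecreasing. Let $g_q$ be geometric with mean $1/q$. For each $\eta>0$ we have $\varphi(k)\le C_\eta+\eta k$, and so $qE\varphi(1+g_q)\to0$ as $q\to0$. We can therefore choose $q_i>0$, $i\ge1$, with
\begin{equation}\label{qi}
\sum_iq_i=1,\qquad\sum_iq_iE\varphi(1+g_{q_i})<\infty.
\end{equation}

\emph{The class.} There are registers $1,2,\dots$, each holding one bit. Fix $t_1=t_2=1/2$ and $t_i\in[0,1/2]$ for $i\ge3$. At time $n$ a register $I_n$ is visited, where the $I_n$ are independent with law $(q_i)$. With probability $t_{I_n}$ its content is replaced by a new fair bit. The resulting content is displayed as $Y_{n+1}$, and we observe $X_n=(I_n,Y_n)$. A register with $t_i=0$ is \emph{frozen} and holds a prescribed bit $b_i$. The process is a factor of an i.i.d.\ sequence, and we denote its law by $P_{t,b}$. Let $\C$ consist of the laws in which either no register is frozen or all but finitely many are.

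A word has positive probability exactly when every bit that follows a visit to a frozen register is the prescribed one. Let $w$ be such a word, whose last letter visits $i$. If $i$ is frozen, or is visited earlier in $w$, then $w$ determines the law of the next letter and is a memory word. Otherwise $w$ is bad. Indeed, take $j\in\{1,2\}\setminus\{i\}$. For both $a=0$ and $a=1$ the word $(i,0)(j,a)w$ has positive probability, and the next bit equals $a$ with probability $1-t_i/2>1/2$. It follows that $K$ is at most one plus the time since the previous visit to $I_0$. So (\ref{qi}) bounds $E\varphi(K)$ on $\C$.

\emph{Admissibility.} Let $F_\infty$ consist of the laws with no frozen register. For a finite set $S$ and an integer $\ell\ge2$, let $F_{S,\ell}$ consist of those with $t_i\ge1/\ell$ on $S$ and $t_i=0$ off $S$. These classes cover $\C$. Suppose that a sequence $Q_k$ in one of them $\delta$-dominates $P=P_{t,b}\in\C$, and that some context of $P$ is bad for all $Q_k$. By the description of the bad words, some register $i$ is frozen in $P$ but in no $Q_k$. In particular $P$ has infinitely many frozen registers.

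For a finite set $J$ of them, let $O_{J,n}$ be the event that $Y_{m+1}=b_{I_m}$ for all $0\le m<n$ with $I_m\in J$. It has $P$-probability one, so $\liminf_kQ_k(O_{J,n})\ge\delta$ by (\ref{fatou}). If the sequence lies in $F_{S,\ell}$, then
\[
Q_k(O_{\{i\},n})\le\bigl(1-q_i/(2\ell)\bigr)^n.
\]
If it lies in $F_\infty$, then the first bits displayed by different registers are independent and fair, so
\[
Q_k(O_{J,n})\le2^{-|J|}+\sum_{j\in J}(1-q_j)^n.
\]
Both bounds can be made smaller than $\delta$, a contradiction. So no context is fragile.

\emph{Failure of attainability.} Let $\bar P_t$ be the stationary law obtained by averaging $P_{t,b}$ over independent fair bits $b_i$. Under $\bar P_t$ the contents of the registers at any time are independent fair bits, independent of all later choices. Coupling these later choices gives
\[
|\bar P_t(v)-\bar P_{t'}(v)|\le|v|\sum_iq_i|t_i-t_i'|.
\]
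So $\bar P_t$ is continuous in $t$ for the product topology.

Suppose that a scheme attains $0$, and let $O_N$ be the event that $\rho_n=1$ for some $n\ge N$. For the comeagre set of $t$ with no frozen register we have $\bar P_t\in\C$ and $K\ge2$. For each such $t$, consistency gives an $N$ with $\bar P_t(O_N)\le1/2$. By Baire's theorem one $N$ works on a dense subset of a nonempty open set of parameters. By (\ref{fatou}) it then works on that whole open set.

The open set contains a $t$ with only finitely many nonzero coordinates. For this $t$ and every $b$, the law $P_{t,b}$ is in $\C$ and has a context of length one. Hence $P_{t,b}(O_N)=1$. Averaging over $b$ gives $\bar P_t(O_N)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factor}]
Let $\X$ be the disjoint union of $\{0,1\}$ and blocks $A_i$, $i\ge1$, with $|A_i|=2^i$. Apply Lemma~\ref{family} to the tree which consists of the empty word and the letters of all the blocks, with $\pi$ constant on each block. For $a_i\in A_i$ and $t_i\in[0,1]$, let $\theta$ be $1$ at the empty word, $t_i$ at $a_i$, and $0$ elsewhere. Call the resulting process $P_{a,t}$, and let $\C$ consist of all of these. The bad words of $P_{a,t}$ are the empty word and the letters $a_i$ with $t_i>0$. Define
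\[
\epsilon(P_{a,t})=\sum_{i:\,t_i=0}(1-2^{-i})P_{a,t}(A_i).
\]

Let $b_i$ be the first letter of $A_i$ to be observed. By (\ref{kernel}) it is uniform on $A_i$, so almost surely $b_i=a_i$ for only finitely many $i$. Put $\rho_n=2$ if $X_n\in R_n$. Otherwise put $\rho_n=1$ if $X_n\in\{0,1\}$, if $X_n$ is one of the $b_i$, or if $X_n$ lies in a block which meets $R_n$. In the remaining case put $\rho_n=*$.

Once $R_n\subset B(P)$, an error requires that $X_n=b_i=a_i$ is bad but not in $R_n$. By Lemma~\ref{test} this happens finitely often. Moreover, each context eventually receives an estimate whenever it occurs, except for the letters other than $b_i$ in blocks with $t_i=0$. These letters have total probability $\epsilon(P)$, so $\epsilon$ is attained.

Now take any countable cover of $\C$, and apply Baire's theorem in $\prod_i(A_i\times[0,1])$. For some member $F$, the parameters with all $t_i>0$ and $P_{a,t}\in F$ are dense in a nonempty open set which restricts only the first $m$ coordinates. Choose $(a,t)$ in this open set with $t_i>0$ exactly for $i\le m$. The law $P=P_{a,t}$ does not depend on the $a_i$ with $i>m$, so these may be chosen freely. Hence every letter of every $A_i$ with $i>m$ is an $(F,1)$-fragile context of $P$. Therefore $\Phi_{F,1}(P)\ge\sum_{i>m}P(A_i)>\epsilon(P)$.
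\end{proof}

\begin{remark}
For classes which are not regular, Theorem~\ref{main}(b) and Theorem~\ref{errors} still hold, but we have no necessary and sufficient condition expressed through the laws alone. In Theorem~\ref{moment} the difficulty comes from laws which converge to a mixture of uncountably many members of the class while dominating none of them. A general criterion would have to account for such limits.
\end{remark}

\end{document}
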